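\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\defeq}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\ct}{A}
\DeclareMathOperator{\cent}{Z}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\setlist[enumerate]{label=\textnormal{(\Alph*)},noitemsep}

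\begin{document}

\title[Unipotent factorization for continuous rings]{Unipotent factorization and projective simplicity for unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Schneider's theorem that the projective unit group $\PGL(R)$ of a non-discrete irreducible, continuous ring $R$ is simple. The same argument yields bounded normal generation. It rests on a factorization: if $R$ is written as a ring of $2\times 2$ matrices, then $\GL(R)$ is a product of $20$ conjugates of the abelian group of upper unitriangular matrices. This is proved by row operations and a telescoping product. The factorization also gives a short proof of Schneider's theorem that $\GL(R)$ has uncountable strong cofinality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classical proof that $\PSL_n(F)$ is simple, for a field $F$ and $n\geq 3$, has two steps. Gaussian elimination shows that transvections generate $\SL_n(F)$, and a commutator calculation shows that a non-central normal subgroup contains all transvections. In this note we carry out the same two steps for the continuous-dimensional analogues of matrix rings introduced by von Neumann~\cite{VonNeumannBook}.

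The motivating example is due to Carderi and Thom~\cite{CarderiThom}. They studied the completion $\ct(F)$ of the inductive limit $\varinjlim \SL_{2^n}(F)$, formed along diagonal embeddings, in the normalized rank metric. For finite $F$ they proved that this group is topologically simple modulo its center, and they raised the following question.

\begin{problem}[{\cite[p.~260]{CarderiThom}}]\label{problem}
Is $\ct(F)/\cent(\ct(F))$ simple as an abstract group, and does it have bounded normal generation?
\end{problem}

Here \emph{bounded normal generation} of a group $H$ means that each $h\in H\setminus\{1\}$ satisfies $H=\Cl_H(\{h,h^{-1}\})^n$ for some $n\in\N$, where $\Cl_H(X)$ is the set of all conjugates of elements of $X$. The group $\ct(F)$ is the unit group $\GL(R)$ of a non-discrete irreducible, continuous ring $R$ (see Section~\ref{section:preliminaries} for definitions). Schneider solved Problem~\ref{problem} for all rings of this kind. With $\PGL(R)\defeq\GL(R)/\cent(\GL(R))$, his result reads as follows.

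\begin{thm}[{\cite[Theorem~1.2, Corollary~1.5]{Schneider}}]\label{theorem:simple}
For every non-discrete irreducible, continuous ring $R$, the group $\PGL(R)$ is simple and has bounded normal generation.
\end{thm}

He obtained bounded normal generation from a second theorem, about a property originating in the work of Bergman~\cite{Bergman}. A group $H$ has \emph{uncountable strong cofinality} if, whenever $H$ is the union of subsets $W_0\subseteq W_1\subseteq\ldots$, some power $W_n^m$ equals $H$. This amounts to boundedness of the orbits of all isometric actions, and it implies Bergman's property and Serre's properties $(FH)$ and $(FA)$; see~\cite{Cornulier}.

\begin{thm}[{\cite[Theorem~1.3]{Schneider}}]\label{theorem:bergman}
For every non-discrete irreducible, continuous ring $R$, the group $\GL(R)$ has uncountable strong cofinality.
\end{thm}

The proof of simplicity in~\cite{Schneider} combines Bass's description of the normal subgroups of $\GL_n$ in the stable range~\cite{Bass} with the perfectness of $\GL(R)$. The proof of Theorem~\ref{theorem:bergman} uses the finite involution width of $\GL(R)$ and the classification of involutions up to conjugacy. Perfectness and finite involution width are where the difficulty lies. They come from a decomposition theorem of Bernard and Schneider~\cite{BernardSchneider}, which depends on the density of algebraic elements due to von Neumann and Halperin~\cite{Halperin} and on an approximation of units inside matrix algebras over the center. Width theorems for special linear groups over fields are then applied to the pieces.

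None of these results is used below. We deduce both theorems from the following factorization, which appears to be new.

\begin{thm}\label{theorem:factorization}
Let $e$ be an idempotent of rank $\tfrac12$ in a non-discrete irreducible, continuous ring $R$. Then the abelian subgroup $U\defeq 1+eR(1-e)$ of $\GL(R)$ has conjugates $U_1,\ldots,U_{20}$ such that
\[
	\GL(R)\,=\,U_1U_2\cdots U_{20}.
\]
\end{thm}

The idea is that four row operations turn any unit into one that is supported on a corner of half the size. In finite dimension this process stops, and the determinant is left over. In a non-discrete ring it can be continued for ever, and the remainder tends to $1$. If successive remainders are moved into disjoint corners, then all odd-numbered steps can be performed at once, and so can all even-numbered steps. Beyond the textbook facts listed in Theorem~\ref{theorem:background}, the proofs are self-contained, and they do not depend on the characteristic.

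The individual devices are known. Shrinking supports and regrouping by parity go back at least to Fathi~\cite{Fathi}. They were used for operator algebras by Fack and de la Harpe~\cite{FackHarpe} and by de la Harpe and Skandalis~\cite{HarpeSkandalis}, and Bernard and Schneider~\cite{BernardSchneider} adapted Fathi's argument to continuous rings. The row reduction is the usual one for rings of stable range one~\cite{Bass,DennisVaserstein}; a version of it serves another purpose in~\cite[Lemma~5.5]{Schneider}. Our observation is that this exact reduction can replace the approximation step of~\cite{BernardSchneider}, and that it keeps all factors inside fixed abelian subgroups. Producing a transvection by a commutator is standard in the study of normal subgroups of linear groups~\cite{Bass,Vaserstein}, and our last proof is a diagonal argument in the tradition of~\cite{Bergman}, as is the one in~\cite{Schneider}. For related recent work, see~\cite{SchneiderInfinite} on purely infinite rings and~\cite{ThomWang} on additive commutators.

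Section~\ref{section:preliminaries} fixes notation and states the background we need. Theorem~\ref{theorem:factorization} is proved in Section~\ref{section:factorization}. Sections~\ref{section:simple} and~\ref{section:bergman}, which are independent of each other, derive Theorems~\ref{theorem:simple} and~\ref{theorem:bergman} from it.

\section{Preliminaries}\label{section:preliminaries}

All rings are unital. For a ring $R$, we write $\cent(R)$ for its center and $\E(R)$ for its set of idempotents. Idempotents $e,f$ are \emph{orthogonal} if $ef=fe=0$, and $f\leq e$ means $ef=fe=f$. The ring $R$ is \emph{regular} if $a\in aRa$ for all $a\in R$. In that case every finitely generated right ideal is generated by an idempotent~\cite[Theorem~1.1]{GoodearlBook}, and these right ideals form a lattice. If this lattice is complete, with meets distributing over joins of chains and joins over meets of chains, then $R$ is \emph{continuous}. A non-zero ring is \emph{irreducible} if it is not a direct product of two non-zero rings.

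By von Neumann's work~\cite[II.XVII--XVIII]{VonNeumannBook}, an irreducible, continuous ring $R$ carries a unique map $\rk\colon R\to[0,1]$ which vanishes only at $0$, is additive on orthogonal idempotents, and satisfies $\rk(1)=1$ and
\[
	\rk(ab)\leq\min\{\rk(a),\rk(b)\},\qquad \rk(a+b)\leq\rk(a)+\rk(b)\qquad(a,b\in R).
\]
The rank and the ring operations are continuous for the metric $(a,b)\mapsto\rk(a-b)$. The ring is \emph{non-discrete} if the topology of this metric is not discrete.

From now on, $R$ is a non-discrete irreducible, continuous ring and $G\defeq\GL(R)$.

\begin{thm}[\cite{VonNeumannBook,GoodearlBook}]\label{theorem:background}
The ring $R$ has the following properties.
\begin{enumerate}
	\item\label{complete} The rank metric is complete. In particular, $\sum_n x_n$ converges whenever $\sum_n\rk(x_n)<\infty$.
	\item\label{divisible} If $e\in\E(R)$ and $0\leq t\leq\rk(e)$, then some idempotent $f\leq e$ has rank $t$.
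	\item\label{equivalent} If $e,f\in\E(R)$ have equal rank, then $cd=e$ and $dc=f$ for some $c\in eRf$ and $d\in fRe$.
	\item\label{corner} For $0\neq e\in\E(R)$, the ring $eRe$ is simple. It is also \emph{unit-regular}, that is, each of its elements is a product $vp$ of a unit $v$ and an idempotent $p$ of $eRe$.
\end{enumerate}
\end{thm}

Item~\ref{complete} is~\cite[II.XVII, Theorem~17.4]{VonNeumannBook}. Items~\ref{divisible} and~\ref{equivalent} are the basic dimension theory of~\cite[I.VI--VII, II.XVII]{VonNeumannBook}; see also the summary in~\cite[Section~2]{ThomWang}. For~\ref{corner}, see~\cite[Proposition~13.7, Corollaries~13.23 and~13.26]{GoodearlBook}, and recall that non-zero corners of a simple ring are simple.

\begin{remark}\label{remark:standard}
Let $e_1,\ldots,e_m\in\E(R)$ be pairwise orthogonal, with sum $e$. Theorem~\ref{theorem:background}\ref{equivalent} has two familiar consequences.
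\begin{enumerate}
	\item\label{matrices} If the $e_i$ have equal rank, then there is an isomorphism $eRe\cong\M_m(e_1Re_1)$ taking $e_i$ to the $i$-th diagonal matrix unit. So, by Theorem~\ref{theorem:background}\ref{divisible}, every corner of $R$ is a matrix ring of any prescribed size.
	\item\label{conjugate} If $f_1,\ldots,f_m\in\E(R)$ are pairwise orthogonal and $\rk(f_i)=\rk(e_i)$ for all $i$, then some $c\in G$ satisfies $e_i=cf_ic^{-1}$ for all $i$. Indeed, enlarge both families by one member so that they sum to $1$, and add up the elements $c_i\in e_iRf_i$ provided by Theorem~\ref{theorem:background}\ref{equivalent}.
\end{enumerate}
\end{remark}

\begin{definition}
For $e\in\E(R)$, put $\Gamma(e)\defeq G\cap(1+eRe)$. A pair $(e,f)$ of orthogonal idempotents of equal rank will be called \emph{balanced}. For such a pair, put
\[
	U(e,f)\defeq 1+eRf,\qquad V(e,f)\defeq U(f,e)\,U(e,f)\,U(f,e)\,U(e,f).
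\]
\end{definition}

The set $\Gamma(e)$ is a subgroup of $G$, isomorphic to $\GL(eRe)$ via $g\mapsto ge$, and it increases with $e$. If $e$ and $f$ are orthogonal, then $\Gamma(e)$ and $\Gamma(f)$ commute elementwise. The set $U(e,f)$ is a subgroup of $\Gamma(e+f)$, isomorphic to the additive group $eRf$.

Fix an idempotent $e_\ast$ of rank $\tfrac12$ and put $S\defeq e_\ast Re_\ast$. We identify $R$ with $\M_2(S)$ by Remark~\ref{remark:standard}\ref{matrices}, so that
\[
	U\defeq U(e_\ast,1-e_\ast)=\{u(s)\mid s\in S\},\qquad\text{where }u(s)\defeq\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]

\begin{lem}\label{lemma:position}
\begin{enumerate}
	\item\label{position.pair} For every balanced pair $(e,f)$, the group $U(e,f)$ is contained in a conjugate of $U$.
	\item\label{position.element} If $z\in R$ and $z^2=0$, then $1+z$ is conjugate to an element of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
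\ref{position.pair} Take an idempotent $p\leq 1-e-f$ of rank $\tfrac12\rk(1-e-f)$. Then $eRf\subseteq(e+p)R(1-e-p)$, and $e+p$ has rank $\tfrac12$, so it is conjugate to $e_\ast$.

\ref{position.element} Write $z=zyz$, and put $e\defeq zy$ and $f\defeq(1-e)yz$. From $ze=0$ we get $zf=z=ez$, and it follows that $e,f$ are orthogonal idempotents, both of rank $\rk(z)$. Since $1+z\in U(e,f)$, part~\ref{position.pair} applies.
\end{proof}

\section{Unipotent factorization}\label{section:factorization}

The proof of Theorem~\ref{theorem:factorization} needs two lemmas. The first halves the support of a unit.

\begin{lem}[cf.~\cite{Bass,DennisVaserstein}]\label{lemma:halving}
If $(e,f)$ is balanced, then $\Gamma(e+f)=V(e,f)\,\Gamma(f)$.
\end{lem}

\begin{proof}
We may assume $e\neq0$. Identify $\Gamma(e+f)$ with $\GL_2(T)$, where $T\defeq eRe$. Then $U(e,f)$ and $U(f,e)$ are the upper and lower unitriangular groups, and $\Gamma(f)$ consists of the matrices $\diag(1,d)$ with $d\in\GL(T)$.

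Let $g\in\GL_2(T)$ have first column $\binom ac$. As $g$ is invertible, $ra+sc=1$ for some $r,s\in T$. Write $c=vp$ with $v\in\GL(T)$ and $p\in\E(T)$, and put $q\defeq1-p$. Then $cq=0$, so $raq=q$. For $y\defeq vqr$, the element
\[
	w\defeq c+ya=v(p+qraq+qrap)=v(1+qrap)
\]
is a unit, because $(qrap)^2=0$. Hence left multiplication by a lower, an upper and a lower unitriangular matrix changes the first column as follows:
\[
	\begin{pmatrix}a\\c\end{pmatrix}\longmapsto
	\begin{pmatrix}a\\w\end{pmatrix}\longmapsto
	\begin{pmatrix}1\\w\end{pmatrix}\longmapsto
	\begin{pmatrix}1\\0\end{pmatrix}.
\]
The resulting matrix $\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$ is invertible. So $d$ is a unit, and the matrix equals $\left(\begin{smallmatrix}1&bd^{-1}\\0&1\end{smallmatrix}\right)\diag(1,d)$. Thus $g\in V(e,f)\Gamma(f)$. The other inclusion is clear.
\end{proof}

The second lemma allows us to work in infinitely many disjoint corners at once.

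\begin{lem}\label{lemma:products}
Let $J\subseteq\N$ and let $r_n\in\E(R)$ $(n\in J)$ be pairwise orthogonal. Then
\[
	\pi\colon\,\prod_{n\in J}\Gamma(r_n)\longrightarrow G,\qquad (h_n)_{n\in J}\longmapsto\lim_{N\to\infty}\prod_{n\in J,\,n\leq N}h_n
\]
is a well-defined homomorphism. If $(e_n,f_n)$ is balanced and $e_n+f_n\leq r_n$ for each $n\in J$, then $(e,f)\defeq\left(\sum_n e_n,\sum_n f_n\right)$ is balanced and $\pi$ maps $\prod_n V(e_n,f_n)$ into $V(e,f)$.
\end{lem}

\begin{proof}
Write $h_n=1+x_n$ with $x_n\in r_nRr_n$. Since $x_mx_n=0$ for $m\neq n$, the finite products are the partial sums of $1+\sum_n x_n$. This series converges, as $\sum_n\rk(x_n)\leq\sum_n\rk(r_n)\leq1$. The groups $\Gamma(r_n)$ commute with each other, so the finite products are multiplicative in $(h_n)$, and by continuity so is $\pi$. As $\pi$ preserves the identity, its values are units.

Likewise, the series defining $e$ and $f$ converge. By continuity, their sums are orthogonal idempotents of equal rank, with $e_n\leq e$ and $f_n\leq f$. If $x_n\in e_nRf_n$ for all $n$, then $\sum_n x_n\in eRf$. So $\pi$ maps $\prod_nU(e_n,f_n)$ into $U(e,f)$ and, by symmetry, $\prod_nU(f_n,e_n)$ into $U(f,e)$. The last claim follows because $\pi$ is a homomorphism.
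\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:factorization}]
Using Theorem~\ref{theorem:background}\ref{divisible} repeatedly, choose pairwise orthogonal idempotents $e_1,f_1,e_2,f_2,\ldots$ with $\rk(e_n)=\rk(f_n)=2^{-n-1}$, and put $p_n\defeq e_n+f_n$. The pairs $(1-p_1,p_1)$, $(e_n,f_n)$ and $(f_n,p_{n+1})$ are balanced. As $\Gamma(f_n)\subseteq\Gamma(f_n+p_{n+1})$, Lemma~\ref{lemma:halving} gives
\[
	G=V(1-p_1,p_1)\,\Gamma(p_1),\qquad
	\Gamma(p_n)\subseteq V(e_n,f_n)\,V(f_n,p_{n+1})\,\Gamma(p_{n+1}).
\]
Given $g\in G$, we can therefore choose $g_n\in\Gamma(p_n)$ recursively so that
\[
	gg_1^{-1}\in V(1-p_1,p_1),\qquad
	t_n\defeq g_ng_{n+1}^{-1}\in V(e_n,f_n)\,V(f_n,p_{n+1})\quad(n\geq1).
\]

Let $J$ be the set of odd or the set of even positive integers. Then the idempotents $r_n\defeq p_n+p_{n+1}$ $(n\in J)$ are pairwise orthogonal. By Lemma~\ref{lemma:products},
\[
	t_J\defeq\pi\bigl((t_n)_{n\in J}\bigr)\in V_J\defeq
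	V\Bigl(\sum_{n\in J}e_n,\sum_{n\in J}f_n\Bigr)\,
	V\Bigl(\sum_{n\in J}f_n,\sum_{n\in J}p_{n+1}\Bigr).
\]
The $g_n$ commute with each other, hence so do the $t_n$. Moreover, $\rk(1-g_n^{-1})\leq2^{-n}$. Consequently,
\[
	t_{\mathrm{odd}}\,t_{\mathrm{even}}=\lim_{N\to\infty}t_1t_2\cdots t_N=\lim_{N\to\infty}g_1g_{N+1}^{-1}=g_1.
\]
The sets $V_J$ do not depend on $g$, so we have shown that
\[
	G=V(1-p_1,p_1)\,V_{\mathrm{odd}}\,V_{\mathrm{even}}.
\]
This is a product of $4+8+8$ groups of the form $U(e,f)$ with $(e,f)$ balanced. Each of them lies in a conjugate of $U$ by Lemma~\ref{lemma:position}\ref{position.pair}.
\end{proof}

\section{Projective simplicity}\label{section:simple}

In view of Theorem~\ref{theorem:factorization}, it remains to generate $U$ from a non-central conjugacy class. One commutator suffices to reach a non-trivial unipotent element.

\begin{lem}\label{lemma:commutator}
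Let $g\in G\setminus\cent(R)$. Then $1+z\in\Cl_G(\{g,g^{-1}\})^2$ for some $z\in R\setminus\{0\}$ with $z^2=0$.
\end{lem}

\begin{proof}
The ring $R=\M_2(S)$ is generated by the matrices with a single, off-diagonal entry, and each such matrix $a=(e_\ast+a)-e_\ast$ is a difference of idempotents. So $g$ fails to commute with some $f\in\E(R)$. Since $gf-fg=(1-f)gf-fg(1-f)$, we may assume that $(1-f)gf\neq0$, replacing $f$ by $1-f$ if necessary. Splitting $f$ into four idempotents of equal rank, we find an idempotent $p\leq f$ with $\rk(p)\leq\tfrac14$ and $(1-f)gp\neq0$.

Choose $q\in\E(R)$ with $qR=pR+gpR+g^{-1}pR$. Then $\rk(q)\leq\tfrac34$, so $1-q\neq0$. As $R$ is simple, $(1-f)gpR(1-q)\neq\{0\}$. Pick $x\in pR(1-q)$ with $(1-f)gx\neq0$. By the choice of $q$,
\[
	x^2=xgx=xg^{-1}x=0.
\]
So $y\defeq gxg^{-1}$ satisfies $y^2=xy=yx=0$, and $z\defeq y-x$ has square zero. Also $z\neq0$, because $(1-f)y\neq0=(1-f)x$. Finally,
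\[
	1+z=(1+y)(1-x)=g\cdot(1+x)g^{-1}(1+x)^{-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{proposition:normal}
Let $g\in G\setminus\cent(R)$. Then $G=\Cl_G(\{g,g^{-1}\})^n$ for some $n\in\N$.
\end{prop}

\begin{proof}
The set $C\defeq\Cl_G(\{g,g^{-1}\})^2$ is invariant under conjugation. By Lemmas~\ref{lemma:commutator} and~\ref{lemma:position}\ref{position.element}, it contains $u(s)$ for some $s\in S\setminus\{0\}$. Conjugating by $\diag(v,w^{-1})$, we see that $u(vsw)\in C$ for all $v,w\in\GL(S)$.

Every element of $S$ is a sum of four units (cf.~\cite{Henriksen}). Indeed, $S$ is itself a ring of $2\times2$ matrices by Remark~\ref{remark:standard}\ref{matrices}, and
\[
	\begin{pmatrix}a&b\\c&d\end{pmatrix}=
	\begin{pmatrix}a&1\\1&0\end{pmatrix}+
	\begin{pmatrix}0&-1\\-1&d\end{pmatrix}+
	\begin{pmatrix}1&b\\0&1\end{pmatrix}+
	\begin{pmatrix}-1&0\\c&-1\end{pmatrix}.
\]
As $S$ is simple, $1=\sum_{i=1}^k a_isb_i$ for some $k$ and some $a_i,b_i\in S$. Hence every $t\in S$ equals $\sum_{i=1}^k(ta_i)sb_i$, which is a sum of $16k$ terms $vsw$ with $v,w\in\GL(S)$. Since $u$ turns sums into products, $U\subseteq C^{16k}$. Theorem~\ref{theorem:factorization} now gives $G=C^{320k}$.
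\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:simple}]
The group $\PGL(R)$ is non-trivial, as $u(1)$ does not commute with its transpose. Any non-trivial element of $\PGL(R)$ is represented by some $g\in G\setminus\cent(G)\subseteq G\setminus\cent(R)$. Applying Proposition~\ref{proposition:normal} and passing to the quotient, we obtain bounded normal generation, and in particular simplicity.
\end{proof}

\begin{remark}
Proposition~\ref{proposition:normal} also applies to word values. Let $w$ be a non-trivial element of a free group, and let $w(G)$ be the set of its values in $G$. As free groups are residually finite, $w$ takes a non-trivial value in some finite group $H$. Write $R$ as a matrix ring of size $|H|$ and embed $H$ in $G$ by the regular representation. That value becomes a permutation matrix with zero diagonal, which is not in $\cent(R)$. So $G=(w(G)\cup w(G)^{-1})^n$ for some $n$. In particular, $G$ is perfect, verbally simple and verbally elliptic. We do not reprove the uniform bound $64$ of~\cite[Theorem~1.6]{Schneider}.
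\end{remark}

\section{Uncountable strong cofinality}\label{section:bergman}

Theorem~\ref{theorem:factorization} reduces the second theorem of~\cite{Schneider} to a statement about the single abelian subgroup $U$.

\begin{proof}[Proof of Theorem~\ref{theorem:bergman}]
Let $G$ be the union of subsets $W_0\subseteq W_1\subseteq\ldots$, and call a subset of $G$ \emph{bounded} if it lies in some $W_n^m$. Singletons and finite products of bounded sets are bounded, and so each conjugate of a bounded set is bounded. By Theorem~\ref{theorem:factorization}, it is enough to show that $U$ is bounded.

Choose pairwise orthogonal idempotents $p_1,q_1,r_1,p_2,q_2,r_2,\ldots$ such that $p_n,q_n,r_n$ have rank $4^{-n}$. We claim that some $U(p_n,r_n)$ is bounded. Suppose not. For each $n\geq1$, take $c_n\in q_nRr_n$ and $d_n\in r_nRq_n$ with $d_nc_n=r_n$. Then take $k_n\geq n$ with $1\pm c_n\in W_{k_n}$, and finally $y_n\in p_nRr_n$ with $1+y_n\notin W_{k_n}^4$. The series $x\defeq\sum_n y_nd_n$ converges. By orthogonality, $x^2=c_n^2=c_nx=0$ and $xc_n=y_n$, whence
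\[
	(1+x)(1+c_n)(1-x)(1-c_n)=1+xc_n=1+y_n\qquad(n\geq1).
\]
For large $n$, all four factors lie in $W_{k_n}$. This contradicts the choice of $y_n$ and proves the claim.

Fix $n$ as in the claim, and split $e_\ast=\sum_i e_i$ and $1-e_\ast=\sum_j f_j$ into finitely many pairwise orthogonal idempotents of rank $4^{-n}$. Then $U$ is the product of the groups $U(e_i,f_j)$. Each of these is conjugate to $U(p_n,r_n)$ by Remark~\ref{remark:standard}\ref{conjugate}. Hence $U$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass}
Hyman Bass, \emph{$K$-theory and stable algebra}. Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.~\textbf{22} (1964), 5--60.

\bibitem{Bergman}
George~M.\ Bergman, \emph{Generating infinite symmetric groups}. Bull.\ London Math.\ Soc.~\textbf{38} (2006), no.~3, 429--440.

\bibitem{BernardSchneider}
Josefin Bernard, Friedrich~M.\ Schneider, \emph{Width bounds and Steinhaus property for unit groups of continuous rings}. arXiv:2412.17480.

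\bibitem{CarderiThom}
Alessandro Carderi, Andreas Thom, \emph{An exotic group as limit of finite special linear groups}. Ann.\ Inst.\ Fourier (Grenoble)~\textbf{68} (2018), no.~1, 257--273.

\bibitem{Cornulier}
Yves de Cornulier, \emph{Strongly bounded groups and infinite powers of finite groups}. Comm.\ Algebra~\textbf{34} (2006), no.~7, 2337--2345.

\bibitem{DennisVaserstein}
R.~Keith Dennis, Leonid~N.\ Vaserstein, \emph{On a question of M.~Newman on the number of commutators}. J.\ Algebra~\textbf{118} (1988), no.~1, 150--161.

\bibitem{FackHarpe}
Thierry Fack, Pierre de la Harpe, \emph{Sommes de commutateurs dans les alg\`ebres de von Neumann finies continues}. Ann.\ Inst.\ Fourier (Grenoble)~\textbf{30} (1980), no.~3, 49--73.

\bibitem{Fathi}
Albert Fathi, \emph{Le groupe des transformations de $[0,1]$ qui pr\'eservent la mesure de Lebesgue est un groupe simple}. Israel J.\ Math.~\textbf{29} (1978), 302--308.

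\bibitem{GoodearlBook}
Kenneth~R.\ Goodearl, \emph{Von Neumann regular rings}. Monographs and Studies in Mathematics,~4. Pitman, Boston, 1979.

\bibitem{Halperin}
Israel Halperin, \emph{Von Neumann's arithmetics of continuous rings}. Acta Sci.\ Math.\ (Szeged)~\textbf{23} (1962), 1--17.

\bibitem{HarpeSkandalis}
Pierre de la Harpe, Georges Skandalis, \emph{Produits finis de commutateurs dans les $C^*$-alg\`ebres}. Ann.\ Inst.\ Fourier (Grenoble)~\textbf{34} (1984), no.~4, 169--202.

\bibitem{Henriksen}
Melvin Henriksen, \emph{Two classes of rings generated by their units}. J.\ Algebra~\textbf{31} (1974), 182--193.

\bibitem{VonNeumannBook}
John von Neumann, \emph{Continuous geometry}. Princeton Mathematical Series,~25. Princeton University Press, Princeton, 1960.

\bibitem{Schneider}
Friedrich~M.\ Schneider, \emph{Projective simplicity and Bergman's property for unit groups of continuous rings}. arXiv:2510.23752.

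\bibitem{SchneiderInfinite}
Friedrich~M.\ Schneider, \emph{On unit groups of purely infinite rings}. arXiv:2610.29712.

\bibitem{ThomWang}
Andreas Thom, Jiaqi Wang, \emph{Commutators in continuous regular rings}. arXiv:2609.23510.

\bibitem{Vaserstein}
Leonid~N.\ Vaserstein, \emph{Normal subgroups of the general linear groups over von Neumann regular rings}. Proc.\ Amer.\ Math.\ Soc.~\textbf{96} (1986), no.~2, 209--214.

\end{thebibliography}

\end{document}
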